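\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of a Roth theorem in $\R^2$ and a related ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantitative Roth theorem of He and Zhu for the planar pattern $x$, $x+(t_1,t_2)$, $x+(t_1^2+t_2^2,t_1^3+t_2^3)$, with a slightly better bound. The smoothing estimate behind it is obtained from one Cauchy--Schwarz step applied to a squared $L^2$ norm, one integration by parts, and the value of a determinant at a single point. Their bilinear Sobolev improving estimate and their pointwise ergodic theorem follow as well.
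\end{abstract}

\maketitle

\section{Introduction}

The theorems of Roth \cite{Roth} and Szemer\'edi \cite{Sz} find arithmetic progressions in every set of integers of positive density. On the real line, Bourgain \cite{Bou} showed that a dense subset of a long interval contains a pattern $x,x+t,x+t^2$ with an explicit lower bound on $t$. A qualitative theorem for general polynomial patterns appears in \cite{BHMP}, and quantitative theorems for various one-parameter patterns appear in \cite{DGR}, \cite{CDR}, \cite{KMPW} and \cite{HL}. The main difficulty in the quantitative results is a smoothing inequality, which says that high frequencies contribute little to the number of patterns.

He and Zhu \cite{HZ} recently treated a pattern with two parameters. For $t=(t_1,t_2)\in\R^2$, put
$$
P(t)=(t_1^2+t_2^2,\ t_1^3+t_2^3).
$$
The purpose of this note is to give a simple proof of their main result, in the following form.

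\begin{thm}\label{roth}
There is an absolute constant $C$ with the following property. Let $\ep\in(0,\frac12)$ and $N\ge1$, and let $E\subset[0,N^2]\times[0,N^3]$ be measurable with $|E|\ge\ep N^5$. Then there are $x,t\in\R^2$ such that
$$
x,\ x+t,\ x+P(t)\in E\qquad\text{and}\qquad t_1,t_2>\exp\big(-\exp(C\ep^{-2})\big)N.
$$
\end{thm}

In \cite[Theorem 1]{HZ} the bound has $\ep^{-3}$ in place of $\ep^{-2}$.

Rescaling $E$ to the unit square leads to a family of bilinear operators. For $R\ge1$ let $B=B_R=\diag(R^{-1},R^{-2})$, and write $\Delta_uf(x)=f(x+u)-f(x)$. Let $r$ be a function supported in $[0,1]^2$ for which
$$
\|r\|_*:=\|r\|_\infty+\sup_{h\ne0}|h|^{-1}\|\Delta_hr\|_1
$$
is finite, and set
$$
T(f_1,f_2)(x)=\int_{\R^2}f_1(x+Bt)f_2(x+P(t))\,r(t)\,dt.
$$
The proof in \cite{HZ} rests on a Sobolev improving estimate for $T$ that is uniform in $R$. We recover it with an explicit exponent.

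\begin{thm}\label{sobolev}
Let $R,\la\ge1$ and $f_1,f_2\in L^2(\R^2)$, with $\widehat{f_2}$ supported in $\{\la\le|\eta|\le2\la\}$. Then
$$
\|T(f_1,f_2)\|_{L^1([0,1]^2)}\lesssim\|r\|_*\,\la^{-1/190}\|f_1\|_2\|f_2\|_2 .
$$
\end{thm}

This contains Theorems 2, 4 and 5 of \cite{HZ}. The weights in the first two satisfy $\|r\|_*\lesssim2^{2l}$, and those in the third satisfy $\|r\|_*\lesssim A$, where $l$ and $A$ are the parameters used there. No nondegeneracy condition on the support of $r$ is needed.

We also reprove the ergodic theorem \cite[Theorem 3]{HZ}. Let $(T_1^s)_{s\in\R}$ and $(T_2^s)_{s\in\R}$ be commuting measure-preserving flows on a probability space $(X,\mu)$. Write $U^y=T_1^{y_1}T_2^{y_2}$, and assume that $(x,y)\mapsto U^yx$ is measurable. Let $f^*$ denote the orthogonal projection of $f\in L^2(X)$ onto the functions invariant under both flows.

\begin{thm}\label{ergodic}
For $f,g\in L^\infty(X)$, the averages
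$$
A_N(f,g)(x)=\frac1{N^2}\int_{[0,N]^2}f(U^tx)\,g(U^{P(t)}x)\,dt
$$
converge almost everywhere to $f^*g^*$ as $N\to\infty$.
\end{thm}

All three theorems are deduced from the next estimate.

\begin{thm}\label{main}
For all $R\ge1$, $u\in\R^2$ and $f_1,f_2\in L^4(\R^2)$,
\begin{equation}\label{emain}
\|T(f_1,\Delta_uf_2)\|_2\lesssim\|r\|_*\,|u|^{1/76}\|f_1\|_4\|f_2\|_4 .
\end{equation}
\end{thm}

He and Zhu follow the method of Christ \cite{Ch} and Christ, Durcik and Roos \cite{CDR}. They localize to small boxes, split each localized function into a structured and a uniform part, and treat the structured part by a combinatorial sublevel set argument. For the pattern $x,x+t,x+t^2$, Durcik and Roos \cite{DR} gave a proof that applies the Cauchy--Schwarz inequality at the global scale. It passes through Gowers norms and the degree lowering method of Peluse and Prendiville, as does \cite{KMPW}.

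Our argument needs no decomposition of the functions and no degree lowering. After squaring and applying the Cauchy--Schwarz inequality, $f_1$ disappears and four copies of $\Delta_uf_2$ remain. They are evaluated at four points of $\R^2$ that depend on eight real parameters, and the Jacobian of this dependence is a nonzero polynomial. We can therefore move one point while the other three stay fixed, and integrate by parts along this motion. The leading part of the Jacobian does not involve $R$, which gives the uniformity. The proofs of Theorems \ref{roth} and \ref{main} make no use of the Fourier transform.

Both main steps have precedents. The passage to four points, with the condition that they be algebraically independent, is the mechanism in Tao's work on expanding polynomials over finite fields \cite{Tao}; see \cite{BT} and \cite{Pel} for related arguments. Integration by parts with the adjugate of a Jacobian matrix is Malliavin's device, used for polynomial maps in \cite{BKZ}, for example. Our contribution is to observe that the two combine to prove \eqref{emain}. For the applications we keep the outlines of \cite{Bou} and \cite{CDKR}, as He and Zhu do. In Bourgain's pigeonholing over scales we replace $L^2$ orthogonality by a decreasing sequence of sets, and this gives the exponent $\ep^{-2}$.

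Section \ref{sapp} derives Theorems \ref{roth} and \ref{ergodic} from Theorem \ref{main}. Section \ref{sred} derives Theorem \ref{sobolev} and reduces Theorem \ref{main} to a bound for a quadrilinear form $\mathcal Q$. That bound is proved in Section \ref{sQ}.

\medskip
{\noindent\bf Notations.}
We write $a\lesssim b$ if $|a|\le Cb$ for an absolute constant $C$. In particular, implicit constants never depend on $R$. A subscript indicates a permitted dependence. The indicator function of a set $E$ is $\chi_E$, and its Lebesgue measure is $|E|$. Dyadic squares are half-open, and $D_N=\diag(N^2,N^3)$. We will use the identities
\begin{equation}\label{escale}
Nt=D_NB_Nt,\qquad P(Nt)=D_NP(t),\qquad \det DP(t)=6t_1t_2(t_2-t_1).
\end{equation}

\section{Proof of the applications}\label{sapp}

In this section we assume Theorem \ref{main}.

\subsection{A Roth theorem}

We begin by counting two-point patterns with $t$ in the positive quadrant.

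\begin{lm}\label{two}
Let $F\subset[0,1]^2$ have positive measure, and let $0<\rho\le1$. There is $\sigma\in[\rho|F|/16,\ \rho]$ such that
$$
I(\sigma):=\frac1{\sigma^2}\int_{[0,\sigma]^2}|F\cap(F-Bt)|\,dt\ge\frac{|F|^2}{16}.
$$
\end{lm}

\begin{proof}
Fix $s\in[0,1]^2$. The function $x\mapsto\int_0^\rho\chi_F(x+\sigma Bs)\,d\sigma$ is supported in $[-1,1]^2$ and has integral $\rho|F|$. By the Cauchy--Schwarz inequality,
$$
\frac{\rho^2|F|^2}4\le\int_0^\rho\!\!\int_0^\rho|F\cap(F-(\sigma-\sigma')Bs)|\,d\sigma\,d\sigma'
\le2\rho\int_0^\rho|F\cap(F-\sigma Bs)|\,d\sigma .
$$
Integrating in $s$ gives $\int_0^\rho I(\sigma)\,d\sigma\ge\rho|F|^2/8$. Since $I\le|F|$, the range $\sigma<\rho|F|/16$ contributes at most $\rho|F|^2/16$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roth}]
Replace $E$ by $D_N^{-1}E$ and take $R=N$. After discarding a null set, $E$ is a Borel subset of $[0,1)^2$ with $|E|\ge\ep$. Let
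$$
\Omega=\{(x,t)\in[0,1]^2\times[0,1]^2:\ x,\ x+Bt,\ x+P(t)\in E\}.
$$
The part of $\Omega$ where $\min(t_1,t_2)\le\delta$ has measure at most $2\delta$. By \eqref{escale}, it therefore suffices to prove that $|\Omega|>2\exp(-\exp(C\ep^{-2}))$.

\smallskip
\emph{A subset that is dense at all scales.}
Remove from $E$ every dyadic square $Q\subset[0,1)^2$ with $|E\cap Q|\le\frac\ep2|Q|$, and call the remaining set $F$. The maximal removed squares are disjoint, so $|F|\ge\ep/2$. For $\rho\in\{1,\frac12,\frac14,\dots\}$, let $V_\rho$ be the open $\rho$-neighborhood of $F$ in the $\ell^\infty$ metric, and let
$$
g_\rho(z)=\frac1{16\rho^2}\int_{[-2\rho,2\rho]^2}\chi_E(z+u)\,du .
$$
If $z\in V_\rho$, then $z+[-2\rho,2\rho]^2$ contains a dyadic square of side $\rho$ that meets $F$. That square was not removed, so
\begin{equation}\label{edense}
g_\rho\ge\frac\ep{32}\,\chi_{V_\rho}.
\end{equation}

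\smallskip
\emph{Choice of scale.}
Let $\rho_0\le\frac14$ be a power of $2$, to be fixed below, and put $\rho_{n+1}=\rho_n^{228}$. The sets $V_{\rho_n}$ decrease and lie in $[-1,2]^2$. Hence there is $n\le1152\,\ep^{-2}$ such that $\rho=\rho_n$ and $\rho'=\rho_{n+1}$ satisfy
\begin{equation}\label{epigeon}
|V_\rho\setminus V_{\rho'}|\le\ep^2/128 .
\end{equation}
Lemma \ref{two} provides $\sigma\in[\ep\rho/32,\ \rho]$ with $I(\sigma)\ge\ep^2/64$. Take $r=\sigma^{-2}\chi_{[0,\sigma]^2}$, so that $\|r\|_*\lesssim\sigma^{-2}$, and define the positive linear functional
$$
\Lambda(g)=\int_FT(\chi_F,g)\,dx=\iint\chi_F(x)\chi_F(x+Bt)\,g(x+P(t))\,r(t)\,dt\,dx .
$$

\smallskip
\emph{Counting.}
If $x\in F$ and $t\in[0,\sigma]^2$, then $x+P(t)\in V_\rho$, because $2\sigma^2<\rho$. Thus $\Lambda(\chi_{V_\rho})=I(\sigma)\ge\ep^2/64$. Also $\Lambda(\chi_S)\le|S|$ for every Borel set $S$. So \eqref{edense} and \eqref{epigeon} give
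$$
\Lambda(g_{\rho'})\ge\frac\ep{32}\Lambda(\chi_{V_{\rho'}})\ge\frac\ep{32}\Big(\frac{\ep^2}{64}-\frac{\ep^2}{128}\Big)=2^{-12}\ep^3 .
$$
The function $g_{\rho'}-\chi_E$ is an average of the functions $\Delta_u\chi_E$ with $|u|\le3\rho'$. Since $(\rho')^{1/76}=\rho^3$ and $\sigma\ge\ep\rho/32$, Theorem \ref{main} yields
$$
|\Lambda(g_{\rho'})-\Lambda(\chi_E)|\le C_0\,\ep^{-2}\rho
$$
with an absolute constant $C_0\ge1$. Now let $\rho_0$ be the largest power of $2$ not exceeding $2^{-13}\ep^5/C_0$. Then $\Lambda(\chi_E)\ge2^{-13}\ep^3$, and hence
$$
|\Omega|\ge\sigma^2\Lambda(\chi_E)\ge2^{-23}\ep^5\rho_0^{\,2\cdot228^n}.
$$
As $n\le1152\,\ep^{-2}$, this exceeds $2\exp(-\exp(C\ep^{-2}))$ for a large absolute constant $C$.
\end{proof}

\subsection{An ergodic theorem}

For $g\in L^2(X)$, let
\begin{align*}
S_Lg(x)&=\frac1{L^2}\int_{[0,L]^2}g(U^yx)\,dy,\\
Mg(x)&=\sup_{L_1,L_2>0}\frac1{L_1L_2}\int_{[0,L_1]\times[0,L_2]}|g(U^yx)|\,dy .
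\end{align*}
We use the classical multiparameter ergodic theorem of Wiener, Dunford and Zygmund (see \cite[Chapter 6]{Kr}). It states that $S_Lg\to g^*$ almost everywhere and in $L^2(X)$ as $L\to\infty$, and that $\|Mg\|_2\lesssim\|g\|_2$.

\begin{proof}[Proof of Theorem \ref{ergodic}]
We may assume that $|f|,|g|,|g^*|\le1$ everywhere. Fix $L\in\mathbb N$ and split
$$
g=(g-S_Lg)+g^*+h_L,\qquad h_L=S_Lg-g^* .
$$

For the first piece we use Calder\'on's transference argument \cite{Ca}. Let $u\in[0,L]^2$ and $N^2\ge2L$, so that $u'=D_N^{-1}u$ satisfies $|u'|\le2LN^{-2}\le1$. For $x\in X$, let $f_x(y)=f(U^{D_Ny}x)\chi_{[0,4]^2}(y)$, and define $g_x$ in the same way. With $R=N$ and $r=\chi_{[0,1]^2}$, the identities \eqref{escale} show that
$$
A_N(f,\ g\circ U^u-g)(U^{D_Ny}x)=T(f_x,\Delta_{u'}g_x)(y),\qquad y\in[0,1]^2 .
$$
Take the squared modulus, integrate in $y$ and $x$, and apply Theorem \ref{main}. Since $\mu$ is invariant, we get $\|A_N(f,g\circ U^u-g)\|_2^2\lesssim_LN^{-1/19}$. Averaging over $u$ gives
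$$
\|A_N(f,g-S_Lg)\|_2^2\lesssim_LN^{-1/19}.
$$
This is summable along $N=n^{20}$, so $A_N(f,g-S_Lg)\to0$ almost everywhere along that sequence. The functions are bounded and $(n+1)^{20}/n^{20}\to1$, so the same holds as $N\to\infty$ through all real values.

For the second piece, invariance and Fubini's theorem show that for almost every $x$ we have $g^*(U^{P(t)}x)=g^*(x)$ for almost every $t$. Hence $A_N(f,g^*)=g^*S_Nf\to f^*g^*$ almost everywhere.

For the third piece, note that $P$ is a local diffeomorphism off a closed null set, by \eqref{escale}. The image under $P$ of Lebesgue measure on $[0,1]^2$ therefore has a density $k\in L^1([0,2]^2)$. For all $N,K>0$,
$$
|A_N(f,h_L)(x)|\le\int_{[0,2]^2}|h_L(U^{D_Ny}x)|\,k(y)\,dy\le2\|(k-K)_+\|_1+4K\,Mh_L(x).
$$
Combining the three pieces, we obtain
$$
\Big\|\limsup_{N\to\infty}|A_N(f,g)-f^*g^*|\Big\|_2\lesssim\|(k-K)_+\|_1+K\|h_L\|_2 .
$$
Let $L\to\infty$ and then $K\to\infty$.
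\end{proof}

\section{Main reductions}\label{sred}

\subsection{The Sobolev improving estimate}

We pass from $L^4$ to $L^2$ by interpolating with an $L^{3/2}$ bound, as in \cite{DR} and \cite{HZ}. This subsection is not needed for Theorems \ref{roth} and \ref{ergodic}.

\begin{proof}[Proof of Theorem \ref{sobolev}, assuming Theorem \ref{main}]
Normalize $\|r\|_*=1$. For arbitrary $f_1$ and $f_2$,
\begin{equation}\label{epos}
\|T(f_1,f_2)\|_1\le\int_{\R^2}|f_1(y)|\int_{[0,1]^2}|f_2(y+P(t)-Bt)|\,dt\,dy .
\end{equation}
The inner integral is a convolution operator applied to $|f_2|$, with multiplier
$$
m(\eta)=\prod_{j=1}^2\int_0^1e^{2\pi i(\eta_1s^2+\eta_2s^3-R^{-j}\eta_js)}\,ds .
$$
If $|\eta_2|\ge|\eta_1|/6$, then the third derivative of each phase has size comparable to $|\eta|$. Otherwise the second derivative does, throughout $[0,1]$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} gives $|m(\eta)|\lesssim(1+|\eta|)^{-2/3}$. By Plancherel's theorem and the Sobolev embedding $L^{3/2}(\R^2)\subset H^{-1/3}(\R^2)$, the right side of \eqref{epos} is $\lesssim\|f_1\|_{3/2}\|f_2\|_{3/2}$.

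Thus the bilinear map $(f_1,f_2)\mapsto T(f_1,\Delta_uf_2)$, with values in $L^1([0,1]^2)$, has norm $\lesssim1$ on $L^{3/2}\times L^{3/2}$. By \eqref{emain} it has norm $\lesssim|u|^{1/76}$ on $L^4\times L^4$. Since $\frac12=\frac35\cdot\frac23+\frac25\cdot\frac14$, bilinear Riesz--Thorin interpolation gives
\begin{equation}\label{eL2}
\|T(f_1,\Delta_uf_2)\|_{L^1([0,1]^2)}\lesssim|u|^{1/190}\|f_1\|_2\|f_2\|_2 .
\end{equation}

Now let $\widehat{f_2}$ be supported in $\{\la\le|\eta|\le2\la\}$. Split this annulus into two parts, with $\la/\sqrt2\le|\eta_j|\le2\la$ on the $j$th part. Put $u_1=(\frac1{4\la},0)$ and $u_2=(0,\frac1{4\la})$. On the $j$th part, the multiplier $e^{2\pi iu_j\cdot\eta}-1$ of $\Delta_{u_j}$ has modulus at least $1$. Hence $f_2=\Delta_{u_1}g_1+\Delta_{u_2}g_2$ with $\|g_j\|_2\le\|f_2\|_2$, and \eqref{eL2} finishes the proof.
\end{proof}

\subsection{Reduction to a quadrilinear form}

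We turn to Theorem \ref{main}. We may assume that $f_1,f_2,r$ are real-valued and that $\|f_1\|_4=\|f_2\|_4=\|r\|_*=1$. The inequalities of Minkowski and H\"older give
$$
\|T(f_1,f_2)\|_2\le\|r\|_1\|f_1\|_4\|f_2\|_4 .
$$
This settles the case $|u|\ge1$, so let $0<|u|<1$. The same bound allows us to approximate $f_1,f_2$ in $L^4$ and to mollify $r$. We may thus assume that all three functions are smooth and compactly supported, and that
\begin{equation}\label{er}
\operatorname{supp}r\subset[-1,2]^2,\qquad\|r\|_\infty+\|\nabla r\|_1\lesssim1 .
\end{equation}

Write $g=\Delta_uf_2$. Expand the square, call the two parameters $t$ and $t+h$, and substitute $y=x+Bt$. This gives
$$
\|T(f_1,g)\|_2^2=\iint f_1(y)f_1(y+Bh)\,K(y,h)\,dy\,dh,
$$
where
$$
K(y,h)=\int g\big(y-Bt+P(t)\big)\,g\big(y-Bt+P(t+h)\big)\,r(t)\,r(t+h)\,dt .
$$
The function $K$ vanishes unless $h\in[-3,3]^2$, and $\int f_1(y)^2f_1(y+Bh)^2\,dy\le1$ for each $h$. By the Cauchy--Schwarz inequality,
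\begin{equation}\label{eCS}
\|T(f_1,g)\|_2^4\lesssim\mathcal Q:=\iint K(y,h)^2\,dy\,dh .
\end{equation}

Expand $K^2$, calling the second copy of the variable $t$ by the name $b$. Replace $(y,t,b,h)$ by the variables
$$
x=y-Bt+P(t),\qquad v=(a,b,c)=(t+h,\ b,\ b+h)\in\R^6 .
$$
This change of variables preserves measure, and $t=a+b-c$. We find
\begin{equation}\label{eQ}
\mathcal Q=\int_{\R^6}H(v)W(v)\,dv,
\end{equation}
where $W(v)=r(a)r(b)r(c)r(a+b-c)$,
$$
H(v)=\int_{\R^2}g(x)\,g(x+\Phi_1(v))\,g(x+\Phi_2(v))\,g(x+\Phi_3(v))\,dx,
$$
and $\Phi=(\Phi_1,\Phi_2,\Phi_3):\R^6\to\R^6$ is given by
\begin{align*}
\Phi_1(v)&=P(a)-P(a+b-c),\\
\Phi_2(v)&=P(b)-P(a+b-c)+B(a-c),\\
\Phi_3(v)&=P(c)-P(a+b-c)+B(a-c).
\end{align*}
By \eqref{eCS}, Theorem \ref{main} follows from the next proposition.

\begin{prop}\label{pQ}
Under the assumptions above, $\mathcal Q\lesssim|u|^{1/19}$.
\end{prop}

\section{Estimate for $\mathcal Q$}\label{sQ}

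Let $J=\det D\Phi$. The only information we need about the particular map $P$ is contained in a sublevel set estimate.

\begin{lm}\label{sub}
For all $R\ge1$ and $\kappa>0$,
$$
\big|\{v\in[-1,2]^6:\ |J(v)|\le\kappa\}\big|\lesssim\kappa^{1/9}.
$$
\end{lm}

\begin{proof}
Let $\Phi^0$ be the map $\Phi$ with $B$ replaced by $0$, and let $J^0=\det D\Phi^0$. Three rows of $D\Phi^0$ are homogeneous of degree $1$, and the other three are homogeneous of degree $2$. The matrix $D\Phi-D\Phi^0$ is constant. Hence $J^0$ is homogeneous of degree $9$, and $J-J^0$ has degree at most $8$.

Put $p=(1,2)$ and $v_0=(p,p,2p)$. At $v_0$ we have $a+b-c=0$. Since $DP(0)=0$, the matrix $D\Phi^0(v_0)$ is block diagonal, with blocks $DP(p)$, $DP(p)$ and $DP(2p)$. By \eqref{escale},
$$
J^0(v_0)=12\cdot12\cdot96 .
$$
So for every $w\in\R^6$ and every $R$, the function $s\mapsto J(w+sv_0)$ is a polynomial of degree $9$ with leading coefficient $J^0(v_0)\ge1$. If its modulus at $s$ is at most $\kappa$, then $s$ lies within $\kappa^{1/9}$ of one of its nine complex roots. Such real $s$ form a set of measure at most $18\kappa^{1/9}$. Now integrate over $w$ in the orthogonal projection of $[-1,2]^6$ onto $v_0^\perp$.
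\end{proof}

\begin{proof}[Proof of Proposition \ref{pQ}]
Let $G(x)=\int_0^1f_2(x+su)\,ds$. Then
$$
u\cdot\nabla G=g,\qquad\|G\|_4\le1,\qquad\|g\|_4\le2 .
$$
Define $\widetilde H$ by replacing the last factor of $H$:
$$
\widetilde H(v)=\int_{\R^2}g(x)\,g(x+\Phi_1(v))\,g(x+\Phi_2(v))\,G(x+\Phi_3(v))\,dx .
$$
Both $H$ and $\widetilde H$ are smooth, and $|H|,|\widetilde H|\le16$ by H\"older's inequality.

Regard $(0,0,u)$ as a column vector in $(\R^2)^3$, and consider the polynomial vector field
$$
Y(v)=\adj(D\Phi(v))\,(0,0,u),
$$
where $\adj$ denotes the adjugate matrix. It satisfies $(D\Phi)Y=(0,0,Ju)$. In other words, the derivatives of $\Phi_1$ and $\Phi_2$ along $Y$ vanish, and that of $\Phi_3$ is $Ju$. By the chain rule,
\begin{equation}\label{ekey}
Y\cdot\nabla\widetilde H=JH .
\end{equation}

Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $0<\kappa\le1$ put $q(s)=(1-\psi(s/\kappa))/s$. This function is smooth, with $|q|+|q'|\lesssim\kappa^{-2}$. By \eqref{ekey},
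$$
H=\psi(J/\kappa)H+q(J)\,Y\cdot\nabla\widetilde H .
$$
Insert this into \eqref{eQ} and integrate by parts:
$$
\mathcal Q=\int\psi(J/\kappa)\,HW\,dv-\int\widetilde H\,\dv\big(q(J)\,WY\big)\,dv .
$$
The weight $W$ is supported in $[-1,2]^6$, and $\|W\|_\infty+\|\nabla W\|_1\lesssim1$ by \eqref{er}. So the first integral is $O(\kappa^{1/9})$ by Lemma \ref{sub}. The coefficients of $\Phi$ are bounded uniformly in $R\ge1$, so $|\nabla J|\lesssim1$ and $|Y|+|\dv Y|\lesssim|u|$ on $[-1,2]^6$. Hence the second integral is $O(|u|\kappa^{-2})$. Altogether,
$$
\mathcal Q\lesssim\kappa^{1/9}+|u|\kappa^{-2},
$$
and the choice $\kappa=|u|^{9/19}$ proves the proposition. This completes the proof of Theorem \ref{main}, and with it the proofs of Theorems \ref{roth}, \ref{sobolev} and \ref{ergodic}.
\end{proof}

\begin{rmk}
We have not tried to optimize the exponents. The proof of Theorem \ref{main} applies to any polynomial map $P:\R^d\to\R^d$ whose components are homogeneous of degrees at least $2$ and for which $\det DP\not\equiv0$. One chooses $p$ with $\det DP(p)\ne0$ in Lemma \ref{sub}. The exponent and the constant then depend on $P$, and the estimate is uniform over all matrices $B$ of norm at most $1$. The case $d=1$, $P(t)=t^2$ is the pattern of \cite{Bou}.
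\end{rmk}

\begin{thebibliography}{99}

\bibitem{BHMP} V. Bergelson, B. Host, R. McCutcheon and F. Parreau, \emph{Aspects of uniformity in recurrence}, Colloq. Math. 84/85 (2000), 549--576.

\bibitem{BKZ} V. I. Bogachev, E. D. Kosov and G. I. Zelenov, \emph{Fractional smoothness of distributions of polynomials and a fractional analog of the Hardy--Landau--Littlewood inequality}, Trans. Amer. Math. Soc. 370 (2018), 4401--4432.

\bibitem{Bou} J. Bourgain, \emph{A nonlinear version of Roth's theorem for sets of positive density in the real line}, J. Analyse Math. 50 (1988), 169--181.

\bibitem{BT} B. Bukh and J. Tsimerman, \emph{Sum-product estimates for rational functions}, Proc. London Math. Soc. 104 (2012), 1--26.

\bibitem{Ca} A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{Ch} M. Christ, \emph{On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

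\bibitem{CDKR} M. Christ, P. Durcik, V. Kova\v c and J. Roos, \emph{Pointwise convergence of certain continuous-time double ergodic averages}, Ergodic Theory Dynam. Systems 42 (2022), 2270--2280.

\bibitem{CDR} M. Christ, P. Durcik and J. Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Adv. Math. 390 (2021), 107863.

\bibitem{DGR} P. Durcik, S. Guo and J. Roos, \emph{A polynomial Roth theorem on the real line}, Trans. Amer. Math. Soc. 371 (2019), 6973--6993.

\bibitem{DR} P. Durcik and J. Roos, \emph{A new proof of an inequality of Bourgain}, arXiv:2210.01326.

\bibitem{HZ} D. He and X. Zhu, \emph{A Roth theorem in $\R^2$ and a related ergodic theorem}, arXiv:2607.05124.

\bibitem{HL} M. Hsu and F. Y.-H. Lin, \emph{Smoothing inequalities for corner-type bilinear averages: geometric characterization and applications}, arXiv:2410.15791.

\bibitem{KMPW} B. Krause, M. Mirek, S. Peluse and J. Wright, \emph{Polynomial progressions in topological fields}, Forum Math. Sigma 12 (2024).

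\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Pel} S. Peluse, \emph{Three-term polynomial progressions in subsets of finite fields}, Israel J. Math. 228 (2018), 379--405.

\bibitem{Roth} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. 28 (1953), 104--109.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

\bibitem{Tao} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. 10 (2015), 22--98.

\end{thebibliography}

\end{document}
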